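\documentclass[11pt,leqno,twoside]{amsart}
\usepackage[a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title[Hardy-Sobolev equation]{Global branches and blow-up for the Hardy-Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continua of non-radial solutions of
\[
-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^{p_s-1}}{|x|^s},\qquad u>0\ \text{ in }\R^N\setminus\{0\},\qquad p_s=\frac{2(N-s)}{N-2},
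\]
that bifurcate from the radial solution at the values $\gamma_j$. Bonheure, Casteras and Gladiali asked whether such continua are unbounded in the $\gamma$ direction. We prove that the full continuum issuing from $\gamma_j$ covers $(-\infty,\gamma_j]$ for every $j$ if $0<s<2$, and for every $j\ge2$ if $s=0$ and $N\ge4$. Their monotone branches do the same if $s>0$. If $s=0$, the two-peak branch is instead bounded in $\gamma$ and blows up. This happens at $\gamma=0$ if $N=4,5,6$, and at an explicit value $\gamma_*\approx-0.167$ if $N=3$. For $N=3$ and $s=0$ we also show that $\gamma_*$ is the exact threshold for a priori bounds, and that all finite energy solutions are radial when $\gamma<0$ is small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge3$, $\sigma=\frac{N-2}2$, $s\in[0,2)$, $\gamma<\sigma^2$ and $p=p_s=\frac{2(N-s)}{N-2}$. The Hardy-Sobolev inequality
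\[
\int_{\R^N}|\nabla u|^2-\gamma\int_{\R^N}\frac{u^2}{|x|^2}\ge C\Big(\int_{\R^N}\frac{|u|^p}{|x|^s}\Big)^{2/p}
\]
is one form of the Caffarelli-Kohn-Nirenberg inequality. Its Euler-Lagrange equation is
\begin{equation}\label{pb}
-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^{p-1}}{|x|^s}\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
By a \emph{solution} we mean a nonnegative, nontrivial weak solution in $D^{1,2}(\R^N)$. Catrina and Wang \cite{CW} showed that every solution has a dilation $\lambda^\sigma u(\lambda\,\cdot)$ which is invariant under the Kelvin transform. We call Kelvin invariant solutions \emph{normalized}. There is one normalized radial solution $u_\gamma$. Among Kelvin invariant functions it is degenerate exactly at
\[
\gamma_j=\sigma^2-\frac{4j(N-2+j)}{p^2-4},\qquad j\ge1,
\]
see \cite{FS,DGG,BCG}. One has $\gamma_1<0$ if $s>0$, and $\gamma_1=0$ if $s=0$.

For $s>0$, all solutions are radial when $\gamma\ge\gamma_1$, by Dolbeault, Esteban and Loss \cite{DEL}, and the extremals are non-radial when $\gamma<\gamma_1$, by Felli and Schneider \cite{FS}. For $s=0$, Terracini \cite{T} proved radial symmetry for $\gamma>0$ and found non-radial solutions for large $-\gamma$. Motivated by a question of V\'eron, Jin, Li and Xu \cite{JLX} built non-radial solutions of infinite energy for $\gamma<-\frac{N-2}4$. Musso and Wei \cite{MW} obtained infinitely many non-radial solutions for every $\gamma<0$ when $N\ge5$.

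Bifurcation at the points $\gamma_j$ was established by Dancer, Gladiali and Grossi \cite{DGG} for $s=0$, and by Bonheure, Casteras and Gladiali \cite{BCG} for all $s$. The latter work in the space $X$ of Kelvin invariant functions of $D^{1,2}(\R^N)\cap L^\infty(\R^N)$. They prove that the branches lying in certain cones of monotone functions are unbounded in $\R\times X$, which leaves open whether it is $\gamma$ or $u$ that becomes large. They ask whether Kelvin invariance forces unboundedness in $\gamma$, and conjecture that their first two branches exist for all $\gamma<\gamma_1$ and all $\gamma<\gamma_2$ respectively.

The closest recent work is that of Le \cite{Le}, who studies the same equation on the cylinder with an arbitrary exponent. Minimization in the cone $\K^2_+$ defined below gives there a non-radial solution for each fixed $\gamma<\gamma_2$. That paper also contains a compactness result under an assumed bound on $|x|^\sigma u$. It does not continue the local branches.

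Our first result is an a priori bound which requires no information on the energy.

\begin{theorem}\label{th:bound}
Let $I\subset(-\infty,\sigma^2)$ be compact and $s\in(0,2)$. There is $C=C(N,s,I)$ such that every normalized solution with $\gamma\in I$ satisfies
\begin{equation}\label{twosided}
C^{-1}u_\gamma\le u\le Cu_\gamma\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
For $s=0$, the same holds for the normalized solutions such that $|x|^\sigma u$ has infinitely many maximum points.
\end{theorem}

To describe the branches, set $\theta=\arccos(x_N/|x|)$ and let $\psi$ be the polar angle in the $(x_1,x_2)$-plane. We consider the following cones in $X$, the first three of which come from \cite{BCG}. The sign $+$ means non-decreasing and the sign $-$ means non-increasing.
\begin{itemize}
\item $\K^1_\pm$: the $O(N-1)$-invariant functions that are monotone in $\theta\in[0,\pi]$.
\item $\K^2_\pm$: the $O(N-1)$-invariant functions that are even in $x_N$ and monotone in $\theta\in[0,\frac\pi2]$.
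\item $\tilde\K^j_\pm$: the functions that are even and $\frac{2\pi}j$-periodic in $\psi$, and monotone on the half period $[0,\frac\pi j]$.
\item $\K_{2,h}$, for $1\le h\le N-1$: the $O(N-h)\times O(h)$-invariant functions that are non-decreasing in $x_{N-h+1}^2+\dots+x_N^2$ on each sphere $|x|=r$.
\end{itemize}
Thus $\K_{2,1}=\K^2_-$, and $\K_{2,N-1}$ becomes $\K^2_+$ when $x_1$ and $x_N$ are exchanged.

Suppose $\gamma_j<0$. In $(-\infty,0)\times X$, take the closure of the set of non-radial solutions and add the points $(\gamma_k,u_{\gamma_k})$. Let $\C_j$ be the connected component of $(\gamma_j,u_{\gamma_j})$ in this set. Replacing $X$ by the cones above defines in the same way $\C_1^\pm$, $\C_2^\pm$, $\tilde\C_j^\pm$ and $\C_{2,h}$, which issue from $\gamma_1$, $\gamma_2$, $\gamma_j$ and $\gamma_2$. A continuum issuing from $\gamma_j$ is called \emph{global} if its projection on the $\gamma$-axis contains $(-\infty,\gamma_j]$.

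\begin{theorem}\label{th:global}
\begin{enumerate}[(i)]
\item If $s>0$, the continua $\C_j$ and $\tilde\C_j^\pm$ for $j\ge1$, $\C_1^\pm$, $\C_2^\pm$ and $\C_{2,h}$ for $1\le h\le N-1$ are all global.
\item If $s=0$, then $\C_2^+$, $\C_2$ and $\C_{2,h}$ for $h\ge2$ are global. If moreover $N\ge4$, then $\C_j$ is global for every $j\ge2$.
\item Apart from their starting points, $\C_1^\pm$ and $\C_{2,h}$ consist of non-radial solutions. The maximum set of $|x|^\sigma u$ is one point on $\C_1^\pm$, and a sphere of dimension $h-1$ on $\C_{2,h}$.
\end{enumerate}
\end{theorem}

This proves the conjecture of \cite{BCG} for $s>0$. For $s=0$ it is false, and we can say where the branch $\C_2^-$ goes instead. If $N=3$, let $\gamma_*$ be the unique negative root of
\begin{equation}\label{gstar}
\sum_{k=0}^\infty\Big(1-\frac{4k+1}{\sqrt{(4k+1)^2-4\gamma}}\Big)=\frac14 .
\end{equation}
The term $k=0$ alone shows that $\gamma_*>-\frac7{36}>\gamma_2=-\frac12$. Numerically, $\gamma_*\approx-0.167$. If $N=4,5,6$, set $\gamma_*=0$.

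\begin{theorem}\label{th:critical}
Let $s=0$.
\begin{enumerate}[(i)]
\item The cones $\K^1_\pm$ contain no non-radial solution with $\gamma<0$.
\item There is $\Gamma=\Gamma(N)$ such that $\K^2_-$ contains no non-radial solution with $\gamma<-\Gamma$. The continuum $\C_2^-$ is bounded in $\gamma$ and unbounded in $L^\infty(\R^N)$.
\item Let $3\le N\le6$. If $(\gamma^n,u_n)\in\C_2^-$ and $\|u_n\|_X\to\infty$, then $\gamma^n\to\gamma_*$. Hence the projection of $\C_2^-$ contains $[\gamma_2,\gamma_*)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $s=0$ and $3\le N\le6$, the connected set $\C_2^+\cup\C_2^-$ contains a non-radial solution for every $\gamma\in(-\infty,\gamma_*)\setminus\{\gamma_2\}$.
\end{corollary}

In dimension four, non-radial solutions therefore exist for all small $\gamma<0$, as they do for $N\ge5$ by \cite{MW}. Dimension three is different. There, uniqueness persists past the value $\gamma_1=0$ at which the Morse index of $u_\gamma$ jumps.

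\begin{theorem}\label{th:three}
Let $s=0$ and $N=3$.
\begin{enumerate}[(i)]
\item The estimate \eqref{twosided} holds uniformly for all normalized solutions with $\gamma\in[\bar\gamma,0)$ if $\bar\gamma>\gamma_*$. It fails if $\bar\gamma<\gamma_*$.
\item There is $\e>0$ such that, for $-\e<\gamma<0$, every solution of \eqref{pb} is a dilation of $u_\gamma$.
\end{enumerate}
\end{theorem}

Some questions are not settled here. We do not know whether one can take $\e=-\gamma_*$ in Theorem \ref{th:three}, nor whether the continua issuing from $\gamma_j$ with $j\ge3$ can meet the others. For $s=0$ we also leave open the behaviour of $\C_j$ when $N=3$ and $j\ge3$, the blow-up value of $\C_2^-$ when $N\ge7$, and existence at the single value $\gamma_2$ when $N=3,4$.

Several of our tools come from earlier work. The invariance of the cones is an idea of \cite{BCG}, and the index computation follows Dancer \cite{D}. The Hamiltonian argument of Lemma \ref{lem:compact} appears in \cite{Le}, where the analogue of Proposition \ref{prop:zero} is also proved for the H\'enon equation. The moving sphere argument with a corrector goes back to Chen and Lin \cite{CL} and to Li and Zhang \cite{LZ}. The role of the Pohozaev identity and of the Green function in low dimensions is known from Li and Zhu \cite{LZhu} and Druet \cite{Dr}. Resonant values similar to $\gamma_*$ were found on $\Sp^3$ by Hebey and Wei \cite{HW}.

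Section \ref{se:2} contains the proof of Theorem \ref{th:bound}. In Section \ref{se:3} we prove a bifurcation result for a general class of cones and deduce Theorem \ref{th:global} for $s>0$. Section \ref{se:4} treats $s=0$ in any dimension. Section \ref{se:5} completes the proofs of Theorems \ref{th:critical} and \ref{th:three}, and Section \ref{se:6} deals with the last case of Theorem \ref{th:global}, namely $s=0$ and $N=5$. A Harnack type inequality is proved in the Appendix.

\subsection{Notations}
\begin{itemize}
\item $\Lambda=\sigma^2-\gamma$ and $\kappa=-\gamma$. Sequences of parameters are written $\gamma^n$, $\Lambda_n$, $\kappa_n$.
\item $\M=\R\times\Sp^{N-1}$ has the product metric and is identified with $\R^N\setminus\{0\}$ by $x=e^t\omega$.
\item $P=(0,\dots,0,1)$.
\item $V(y)=c_N(1+|y|^2)^{-\sigma}$, where $c_N=(N(N-2))^{\sigma/2}$.
\end{itemize}

\section{A priori bounds}\label{se:2}

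The substitution $w=|x|^\sigma u$ maps $D^{1,2}(\R^N)$ onto $H^1(\M)$ and turns \eqref{pb} into
\begin{equation}\label{cyl}
-\Delta w+\Lambda w=w^{p-1}\qquad\text{on }\M .
\end{equation}
We pass freely between $u$ and $w$. Kelvin invariance means that $w$ is even in $t$, and $u_\gamma$ corresponds to
\[
W_\gamma(t)=\Big(\frac{p\Lambda}2\Big)^{\frac1{p-2}}(\cosh\alpha t)^{-\frac2{p-2}},\qquad \alpha=\frac{p-2}2\sqrt\Lambda .
\]
We use the following known facts.
\begin{enumerate}[(F1)]
\item A solution $w$ is smooth and positive. After a translation it is even in $t$, with $w_t<0$ for $t>0$ \cite{CW}. It tends to zero at both ends, so by comparison $w+|\nabla w|\le C_\beta e^{-\beta|t|}$ for every $\beta<\sqrt\Lambda$.
\item The linearization of \eqref{cyl} at $W_\gamma$ has no even kernel in $H^1(\M)$ unless $\gamma=\gamma_k$ for some $k\ge1$. In that case the even kernel consists of the functions $(\cosh\alpha t)^{-p/(p-2)}Y(\omega)$, with $Y$ a spherical harmonic of degree $k$ \cite[Theorem 1.1]{BCG}.
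\item If $s>0$, then $-\Delta v=v^{p-1}$ has no positive solution in $\R^N$ \cite{GS}. If $s=0$, its positive solutions in $\R^N$ are the translates of the dilations of $V$. Its positive solutions in $\R^N\setminus\{0\}$ with a non-removable singularity are radial \cite{CGS}.
\end{enumerate}

Multiplying \eqref{cyl} by $w_t$ and using the decay, we get for every $t$
\begin{equation}\label{ham}
\int_{\Sp^{N-1}}\Big(\frac12w_t^2-\frac12|\nabla_\omega w|^2-\frac\Lambda2w^2+\frac1pw^p\Big)\,d\omega=0 .
\end{equation}
For a normalized solution we have $w_t(0,\cdot)=0$, so \eqref{ham} gives
\begin{equation}\label{low}
\max_{t=0}w^{p-2}\ge\frac{p\Lambda}2 .
\end{equation}
Let $E$ be the space of functions $w\in C^1(\M)$, even in $t$, such that
\[
\|w\|_E=\sup_\M e^{\sigma|t|}(|w|+|\nabla w|)<\infty .
\]

\begin{lemma}\label{lem:compact}
Let $w_n$ be normalized solutions with $\gamma^n\to\gamma<\sigma^2$ and $\sup_n\|w_n\|_\infty<\infty$. Along a subsequence, $C^{-1}W_{\gamma^n}\le w_n\le CW_{\gamma^n}$ and $w_n$ converges in $C^2_\loc$ to a normalized solution. If $\gamma<0$, the convergence holds in $E$.
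\end{lemma}

\begin{proof}
By elliptic estimates a subsequence converges in $C^2_\loc$ to a bounded function $w$ satisfying \eqref{cyl}, \eqref{ham} and \eqref{low}. It is positive, even, and non-increasing for $t>0$. As $\tau\to\infty$, the translates $w(\cdot+\tau,\cdot)$ converge in $C^2_\loc$ to a solution $v(\omega)\ge0$ of $-\Delta_\omega v+\Lambda v=v^{p-1}$. Testing this equation with $v$ and using \eqref{ham} gives $(\frac1p-\frac12)\int v^p=0$. Hence $v=0$.

Choose $\beta$ with $\beta<\sqrt\Lambda<(p-1)\beta$. There is $t_0$ such that, for large $n$, $w_n^{p-2}\le\Lambda_n-\beta^2$ on $\{|t|=t_0\}$. By monotonicity this holds on $\{|t|\ge t_0\}$, and the maximum principle gives $w_n\le Ce^{-\beta|t|}$. A second comparison yields
\[
e^{-\sqrt{\Lambda_n}|t|}\min_{t=0}w_n\le w_n\le C\int_\R e^{-\sqrt{\Lambda_n}|t-\tau|}e^{-(p-1)\beta|\tau|}\,d\tau\le Ce^{-\sqrt{\Lambda_n}|t|}.
\]
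This is the two-sided bound. Local estimates give the same upper bound for $|\nabla w_n|$. If $\gamma<0$ then $\sqrt\Lambda>\sigma$, and convergence in $E$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
By Lemma \ref{lem:compact} it suffices to bound $\|w\|_\infty$. Suppose that $\|w_n\|_\infty=w_n(x_n)\to\infty$. If $s=0$, choose for $x_n$ a non-isolated maximum point. In normal coordinates at $x_n$, the functions $w_n(\delta_ny)/w_n(x_n)$ with $\delta_n=w_n(x_n)^{-(p-2)/2}$ subconverge in $C^2_\loc(\R^N)$. The limit solves $-\Delta v=v^{p-1}$, with $0<v\le v(0)=1$. For $s>0$ this contradicts (F3). For $s=0$, (F3) shows that $D^2v(0)$ is negative definite. Then $x_n$ is a nondegenerate, hence isolated, maximum point for large $n$, again a contradiction.
\end{proof}

We also need a local form of the last argument.

\begin{lemma}\label{lem:bubble}
Let $s=0$ and let $w_n$ be solutions with $\gamma^n$ bounded. Let $B_n\subset\M$ be geodesic balls with centre $x_n$ and radius $\rho_n\le1$, and assume $\rho_n^\sigma w_n(x_n)\to\infty$. Along a subsequence, $w_n$ has a nondegenerate local maximum in $B_n$, and $\liminf\int_{B_n}w_n^p\ge\int_{\R^N}V^p$.
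\end{lemma}

\begin{proof}
Let $y_n$ maximize $(\rho_n-d(\cdot,x_n))^\sigma w_n$ in $B_n$. Set $r_n=\rho_n-d(y_n,x_n)$ and $\delta_n=w_n(y_n)^{-1/\sigma}$. Then $r_n/\delta_n\to\infty$, and $w_n\le2^\sigma w_n(y_n)$ in the ball of centre $y_n$ and radius $r_n/2$. Rescaled by $\delta_n$ around $y_n$, the functions $w_n$ subconverge in $C^2_\loc(\R^N)$ to a translate of a dilation of $V$. Both claims follow.
\end{proof}

\section{A global bifurcation result}\label{se:3}

In this section $\gamma<0$. Set
\[
R_\gamma=(-\Delta+\Lambda)^{-1},\qquad T_\gamma(w)=R_\gamma(w_+^{p-1}),\qquad A_\gamma v=R_\gamma\big((p-1)W_\gamma^{p-2}v\big).
\]
Choose $\beta$ with $\sigma<\beta<\min\{\sqrt\Lambda,(p-1)\sigma\}$. If $|f|\le e^{-(p-1)\sigma|t|}$, comparison gives $|R_\gamma f|\le Ce^{-\beta|t|}$, and elliptic estimates give the same bound for the local $C^{1,1/2}$ norms. It follows that $(\gamma,w)\mapsto T_\gamma(w)\in E$ is continuous, $C^1$ in $w$, and compact for $\gamma$ in compact intervals. We have $T_\gamma'(W_\gamma)=A_\gamma$.

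The nonzero fixed points of $T_\gamma$ are the normalized solutions, and by \eqref{low} they stay away from $0$. On these solutions the topologies of $\R\times E$ and $\R\times X$ agree. Indeed the norm of $E$ controls that of $X$, and $T_\gamma$ is continuous into $E$ for the weaker norm $\sup e^{\sigma|t|}|w|=\|u\|_\infty$.

\subsection{Admissible cones}
Let $G$ be a closed subgroup of $O(N)$, let $Z$ be a Killing field on $\Sp^{N-1}$, and let $Y$ be a $G$-invariant spherical harmonic of degree $j$ with $ZY\not\equiv0$. We call $(G,Z,Y)$ \emph{admissible of degree $j$} if
\begin{equation}\label{adm}
Zf=0\ \text{ on }\{ZY=0\}\qquad\text{for every $G$-invariant }f\in C^1(\Sp^{N-1}).
\end{equation}
We then set
\[
K=\{w\in E:\ w\text{ is $G$-invariant and }Zw\cdot ZY\ge0\},\qquad K_0=K\cap(-K)=\{w\in K:\ Zw=0\}.
\]
The subspace $K_0$ contains $W_\gamma$. Averaging over the compact group generated by $G$ and the flow of $Z$ defines a projection $Q$ onto $K_0$ which commutes with $A_\gamma$.

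We use four examples, with $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$.
\begin{enumerate}[(a)]
\item $G=O(N-1)$, $Z=x_1\partial_N-x_N\partial_1$ and $Y=\mp x_N$ give $\K^1_\pm$.
\item $G=O(N-h)\times O(h)$, the same $Z$, and $Y=x_{N-h+1}^2+\dots+x_N^2-\frac hN$ give $\K_{2,h}$.
\item The dihedral group of order $2j$ acting on $z_1$, $Z=\partial_\psi$ and $Y=\mp\operatorname{Re}z_1^j$ give $\tilde\K^j_\pm$.
\item For $N\ge4$ and $j\ge2$, let $G$ be generated by the rotations $(z_1,z_2)\mapsto(e^{i\tau}z_1,e^{-i(j-1)\tau}z_2)$, the conjugation $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$, and $O(N-4)$ acting on the other variables. Let $Z$ generate the rotations of $z_2$, and let $Y=\operatorname{Re}(z_1^{j-1}z_2)$.
\end{enumerate}
In (a), (b) and (c), the set $\{ZY=0\}$ is a union of mirrors of reflections in $G$ that reverse $Z$, which gives \eqref{adm}. In (d), an invariant function depends on the arguments of $z_1,z_2$ only through $\chi=\arg(z_1^{j-1}z_2)$, and it is even in $\chi$. Hence $Zf=0$ where $\chi\in\pi\mathbb Z$. Where $z_1z_2=0$, the field $Z$ is tangent to the orbits of $G$, so \eqref{adm} holds there too.

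The group in (d) has no finite orbit on $\Sp^{N-1}$ if $N\ne5$. If $N=5$, its only finite orbit is $\{\pm P\}$.

\begin{lemma}\label{lem:inv}
Both $T_\gamma$ and $A_\gamma$ map $K$ into $K$ and $K_0$ into $K_0$.
\end{lemma}

\begin{proof}
For $w\in K$, let $f=w_+^{p-1}$ or $f=(p-1)W_\gamma^{p-2}w$. Then $f$ is $C^1$ and $G$-invariant, with $Zf\cdot ZY\ge0$. The function $g=R_\gamma f$ is $G$-invariant and $Zg=R_\gamma(Zf)$. By \eqref{adm}, $Zg$ vanishes on $\R\times\{ZY=0\}$, and it tends to zero at both ends. The maximum principle on $\R\times\{\pm ZY>0\}$ gives $Zg\cdot ZY\ge0$. If $Zw=0$, then $Zg=0$.
\end{proof}

\begin{lemma}\label{lem:eig}
There is $\phi\in K\setminus K_0$ with $A_\gamma\phi=\lambda\phi$, where $\lambda-1$ has the sign of $\gamma_j-\gamma$. If $v\in K\setminus K_0$ and $v=\tau A_\gamma v$, then $\tau\lambda=1$.
\end{lemma}

\begin{proof}
Let $m=\alpha^{-1}\sqrt{\Lambda+j(N-2+j)}$, $m_0=\frac p{p-2}$ and $\phi=(\cosh\alpha t)^{-m}Y$. A computation gives
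\[
(-\Delta+\Lambda)\phi=\frac{\alpha^2m(m+1)}{\cosh^2\alpha t}\,\phi,\qquad (p-1)W_\gamma^{p-2}=\frac{\alpha^2m_0(m_0+1)}{\cosh^2\alpha t}.
\]
Thus $\lambda=\frac{m_0(m_0+1)}{m(m+1)}$, and $m_0-m$ has the sign of $\gamma_j-\gamma$.

For the second claim, we have $Zv=\tau A_\gamma Zv$ and $A_\gamma Z\phi=\lambda Z\phi$. The operator $A_\gamma$ is symmetric in $L^2(W_\gamma^{p-2})$, and $\int W_\gamma^{p-2}Zv\,Z\phi>0$. Hence $\tau\lambda=1$.
\end{proof}

\subsection{Index and continuation}
We use the fixed point index $\ind_F$ in a closed convex set $F$, see \cite{Am}. If $\gamma$ is not one of the $\gamma_k$, then $I-A_\gamma$ is invertible by (F2). For $F=K$ or $F=K_0$, we denote by $i_F(\gamma)$ the index of the isolated fixed point $W_\gamma$ of $T_\gamma$ in $F$.

\begin{lemma}\label{lem:index}
We have $i_{K_0}(\gamma)=\pm1$. Moreover $i_K(\gamma)=i_{K_0}(\gamma)$ if $\gamma>\gamma_j$, and $i_K(\gamma)=0$ if $\gamma<\gamma_j$.
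\end{lemma}

\begin{proof}
Translation by $W_\gamma$ preserves $F$, so a linear homotopy gives $i_F(\gamma)=\ind_F(A_\gamma,0)$. In the Banach space $K_0$ this is $\pm1$.

Let $\gamma<\gamma_j$ and $\tau>0$. The only solution of $v=A_\gamma v+\tau\phi$ is $\tau\phi/(1-\lambda)$, which is not in $K$. Hence $i_K(\gamma)=0$.

Let $\gamma>\gamma_j$ and $\tau\in[0,1]$, and suppose that $v\in K$ solves $v=\tau A_\gamma v+(1-\tau)A_\gamma Qv$. Applying $Q$ gives $Qv=A_\gamma Qv$, so $Qv=0$ and $v=\tau A_\gamma v$. Since $\tau\lambda<1$, Lemma \ref{lem:eig} gives $v\in K_0$, and then $v=Qv=0$. Therefore $i_K(\gamma)=\ind_K(A_\gamma Q,0)$. This equals $i_{K_0}(\gamma)$ because $A_\gamma Q$ takes its values in $K_0$.
\end{proof}

Assume $\gamma_j<0$. Let $\Sigma$ be the closure in $(-\infty,0)\times K$ of the set of non-radial solutions, together with the points $(\gamma_k,W_{\gamma_k})$. By (F2), $\Sigma$ contains no other radial solution. Let $\C(K)$ be the component of $(\gamma_j,W_{\gamma_j})$ in $\Sigma$.

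The next lemma is the counting argument of Rabinowitz \cite{Ra}. For $\mathcal O\subset\R\times K$ we write $\mathcal O_\gamma$ for its slice at $\gamma$.

\begin{lemma}\label{lem:parity}
Let $\bar\gamma\in(\gamma_j,0)$ be different from all the $\gamma_k$. Assume that the component $\C'$ of $(\gamma_j,W_{\gamma_j})$ in $\Sigma\cap\{\gamma\le\bar\gamma\}$ is compact. Then $\C'$ has arbitrarily small open neighbourhoods $\mathcal O$ in $(-\infty,\bar\gamma]\times K$ with the following properties. All fixed points of $T_{\bar\gamma}$ in the closure of $\mathcal O_{\bar\gamma}$ are non-radial and lie in $\mathcal O_{\bar\gamma}$, and
\[
\ind_K(T_{\bar\gamma},\mathcal O_{\bar\gamma})\ \text{ is odd},\qquad \ind_{K_0}(T_{\bar\gamma},\mathcal O_{\bar\gamma}\cap K_0)\ \text{ is even}.
\]
\end{lemma}

\begin{proof}
Let $J$ be the finite set of those $k$ for which $(\gamma_k,W_{\gamma_k})\in\C'$. Since $\Sigma$ is locally compact, Whyburn's separation lemma gives arbitrarily small bounded neighbourhoods $\mathcal O$ of $\C'$ with $\partial\mathcal O\cap\Sigma=\emptyset$. We may assume that $\overline{\mathcal O}$ avoids $w=0$, and that it meets the radial curve only over short intervals around the $\gamma_k$ with $k\in J$.

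For $\gamma$ different from the $\gamma_k$, let $n_F(\gamma)$ be the total index of the non-radial fixed points in $\mathcal O_\gamma\cap F$. It vanishes for large $-\gamma$. By homotopy invariance it can change only at the $\gamma_k$ with $k\in J$, and $n_F+i_F$ is constant across each of these. Hence
\[
n_F(\bar\gamma)=\sum_{k\in J}\big(i_F(\gamma_k-0)-i_F(\gamma_k+0)\big).
\]
By Lemma \ref{lem:index}, all the terms are even if $F=K_0$. If $F=K$, the term $k=j$ is the only odd one.
\end{proof}

\begin{proposition}\label{prop:noncompact}
The continuum $\C(K)$ is not compact. More precisely, on $\C(K)$ either $\inf\gamma=-\infty$, or $\sup\gamma=0$, or $\sup\|w\|_\infty=\infty$.
\end{proposition}

\begin{proof}
If none of the three alternatives holds, $\C(K)$ is compact by Lemma \ref{lem:compact}. Take $\bar\gamma<0$ larger than every parameter on $\C(K)$ and different from the $\gamma_k$. In Lemma \ref{lem:parity} we can then choose $\mathcal O$ with $\mathcal O_{\bar\gamma}=\emptyset$. The index on the empty set is not odd, a contradiction.
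\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global} (i) and (iii)]
Let $s>0$. By \cite{DEL} we have $\gamma\le\gamma_1<0$ on $\C(K)$. If $\gamma$ were bounded below on $\C(K)$, Theorem \ref{th:bound} would bound $\|w\|_\infty$, against Proposition \ref{prop:noncompact}. By connectedness $\C(K)$ is global. Examples (a), (b) and (c) give (i), since $\C_j\supset\tilde\C_j^\pm$.

For (iii), let $s\ge0$ and consider (a) or (b). Here $K_0$ consists of the radial functions. Suppose that non-radial solutions $(\gamma^n,w_n)$ in $K$ converge to $(\gamma,W_\gamma)$. The functions $(w_n-W_{\gamma^n})/\|w_n-W_{\gamma^n}\|_E$ subconverge to some $v\in K\setminus\{0\}$ with $v=A_\gamma v$. By (F2), $v\notin K_0$, so Lemma \ref{lem:eig} gives $\gamma=\gamma_j$.

Finally, a non-radial solution $w\in K$ is a function of $t$ and $Y$. The strong maximum principle, applied to $Zw$, shows that it is strictly increasing in $Y$. By (F1), its maximum set is $\{t=0,\ Y=\max Y\}$.
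\end{proof}

\section{The first two branches when $s=0$}\label{se:4}

From now on $s=0$ and $\kappa=-\gamma>0$. Let $\chi$ be smooth in $\R^N\setminus\{0\}$ and homogeneous of degree zero. Multiplying \eqref{pb} by $\chi\,\partial_Nu$ gives
\begin{equation}\label{transl}
\kappa\int_{\R^N}\chi\frac{x_N}{|x|^4}u^2=\int_{\R^N}\partial_N\chi\Big(\frac{|\nabla u|^2}2+\frac{\kappa u^2}{2|x|^2}-\frac{u^p}p\Big)-\int_{\R^N}\partial_Nu\,\nabla u\cdot\nabla\chi .
\end{equation}
The integrals converge and the boundary terms vanish by (F1), because $\sqrt\Lambda>\frac12$. The left-hand side equals $\kappa\int_\M\chi e^{-t}\omega_Nw^2$. Taking $\chi=1$ and rotating the coordinates, we find for normalized solutions
\begin{equation}\label{bal}
\int_\M w^2\,\ell(\omega)\cosh t=0\qquad\text{for every linear function }\ell .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:critical} (i)]
If $w\in\K^1_\pm$, then $\int_{\Sp^{N-1}}w^2\omega_N\,d\omega$ has a fixed sign. It vanishes only if $w(t,\cdot)$ is constant. By \eqref{bal}, $w$ is radial.
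\end{proof}

\begin{proposition}\label{prop:gamma}
If $w\in\K^2_-$ is a non-radial solution, then $\kappa\le\Gamma(N)$.
\end{proposition}

\begin{proof}
In $\{0<\theta<\frac\pi2\}$ the function $-w_\theta$ is nonnegative, nontrivial, and annihilated by
\[
-\Delta+\Lambda+\frac{N-2}{\sin^2\theta}-(p-1)w^{p-2}.
\]
It is therefore positive, and the quadratic form of this operator is nonnegative in that region. Let $\eta=e^{-t/2}\eta_0(\theta)$, where $\eta_0$ is a smooth function supported in $(\frac\pi8,\frac{3\pi}8)$ and equal to $1$ on $[\frac\pi6,\frac\pi3]$. Using $w\eta$ in the quadratic form and $w\eta^2$ in \eqref{cyl}, which the decay allows, we obtain
\[
(p-1)\int w^p\eta^2-\int\frac{N-2}{\sin^2\theta}w^2\eta^2\le\int\big(|\nabla(w\eta)|^2+\Lambda w^2\eta^2\big)=\int w^p\eta^2+\int w^2|\nabla\eta|^2 .
\]
Since $p>2$ and $w$ decreases in $\theta$, it follows that
\[
\int_{\{\pi/6<\theta<\pi/3\}}e^{-t}\big(|\nabla w|^2+\Lambda w^2+w^p\big)\le C\mathcal I,\qquad \mathcal I=\int_\R e^{-t}w\big(t,\tfrac\pi8\big)^2\,dt,
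\]
with $C=C(N)$.

Now use \eqref{transl} with $\chi=\chi(\theta)\ge0$ equal to $1$ on $[0,\frac\pi6]$ and to $0$ on $[\frac\pi3,\pi]$. Since $\kappa,\sigma^2\le\Lambda$, the right-hand side is at most $C\mathcal I$. By monotonicity, the contribution of $\{\theta<\frac\pi8\}$ to the left-hand side is at least $c\kappa\mathcal I$, with $c=c(N)>0$. The remaining contribution is nonnegative. Hence $\kappa\le C/c$.
\end{proof}

We next want to pass to the limit in \eqref{bal} as $\gamma\to0$, which requires an estimate at the ends. Let $w$ be a normalized solution such that
\begin{equation}\label{small}
(p-1)w^{p-2}\le\tfrac18\qquad\text{for }|t|\ge t_0,
\end{equation}
and let $Z$ be a Killing field on $\Sp^{N-1}$. The function $z=Zw$ solves the linearized equation and has zero spherical means. Since $\Lambda\ge\frac14$, comparison gives, for $|t|\ge t_0$,
\begin{equation}\label{tail0}
w\le e^{-(|t|-t_0)/4}\max_{|t|=t_0}w,\qquad |z|\le e^{-(|t|-t_0)/4}\max_{|t|=t_0}|z| .
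\end{equation}
By the Poincar\'e inequality on the sphere, $F(t)=\int_{\Sp^{N-1}}z^2$ satisfies $F''\ge2(N-1)F\ge4F$ there. Hence $F(t)\le e^{-2(|t|-t_0)}F(t_0)$, and
\begin{equation}\label{tail}
\cosh t\int_{\Sp^{N-1}}w\,|Zw|\le C(t_0)\,e^{-|t|/4}\max_{|t|=t_0}w\,\max_{|t|=t_0}|Zw|\qquad\text{for }|t|\ge t_0 .
\end{equation}

\begin{lemma}\label{lem:centre}
Let $w_n$ be normalized solutions with $\gamma^n\to0^-$, satisfying \eqref{small} with a common $t_0$. Suppose that there are $k_n>0$ and $x_0\in\R^N$, with $|x_0|\le1$, such that $k_nw_n\to(\cosh t-x_0\cdot\omega)^{-\sigma}$ in $L^2_\loc(\M)$ and in $C^1(\{|t|=t_0\})$. Then $x_0=0$.
\end{lemma}

\begin{proof}
Write $x_0\cdot\omega=Z\ell$ for a Killing field $Z$ and a linear function $\ell$. Then
\[
\int_{\Sp^{N-1}}w_n^2\,x_0\cdot\omega=-2\int_{\Sp^{N-1}}w_n\,Zw_n\,\ell .
\]
By \eqref{tail} we may pass to the limit in \eqref{bal}, and we get
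\[
\int_\R\cosh t\int_{\Sp^{N-1}}(\cosh t-x_0\cdot\omega)^{-2\sigma}\,x_0\cdot\omega\,d\omega\,dt=0 .
\]
The inner integral is positive if $x_0\ne0$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $w_n$ are non-radial normalized solutions with $\gamma^n\to0^-$, then $\|w_n\|_\infty\to\infty$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:compact}, along a subsequence \eqref{small} holds with a common $t_0$, and $w_n$ converges to a normalized solution with $\gamma=0$. By (F3) the limit is a multiple of $(\cosh t-x_0\cdot\omega)^{-\sigma}$ with $|x_0|<1$. Lemma \ref{lem:centre} gives $x_0=0$, so the limit is $W_0$.

Along a further subsequence, one fixed Killing field $Z$ satisfies $Zw_n\not\equiv0$. By \eqref{tail0}, the functions $z_n=Zw_n/\|Zw_n\|_\infty$ subconverge to a nonzero, even, exponentially decaying solution $z$ of the linearized equation at $W_0$. Since $\gamma_1=0$, (F2) gives $z=f(t)\ell(\omega)$, with $f>0$ and $\ell\ne0$ linear. Applying \eqref{bal} to the linear function $Z\ell$ gives $\int_\M w_nz_n\ell\cosh t=0$. By \eqref{tail} we can pass to the limit, and we obtain $\int_\M W_0f\ell^2\cosh t=0$. This is impossible.
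\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical} (ii)]
Proposition \ref{prop:gamma} gives the first claim and bounds $\gamma$ on $\C_2^-$. If $\|w\|_\infty$ were bounded on $\C_2^-$, Proposition \ref{prop:zero} would give $\sup\gamma<0$. This contradicts Proposition \ref{prop:noncompact}. Finally $\|u\|_\infty\ge\|w\|_\infty$, since $w$ attains its maximum on $|x|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global} (ii), except for $N=5$ and $j\ge3$]
Let $K$ be given by (b) with $h\ge2$, or by (d) with $N\ne5$. Every solution in $K$ has infinitely many maximum points. If $\gamma$ were bounded below on $\C(K)$, Theorem \ref{th:bound} would bound $\|w\|_\infty$, and Proposition \ref{prop:zero} would give $\sup\gamma<0$. This contradicts Proposition \ref{prop:noncompact}. So $\C(K)$ is global, and so is the continuum $\C_j$ that contains it.
\end{proof}

\section{Blow-up in low dimensions}\label{se:5}

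In this section $w_n$ are normalized solutions with $s=0$, $\gamma^n<0$, $\gamma^n\to\gamma=-\kappa\le0$ and $\|w_n\|_\infty\to\infty$. We assume one of the following.
\begin{enumerate}[(H1)]
\item $N=3$.
\item $N\in\{4,5\}$, and the $w_n$ are invariant under a closed subgroup of $O(N)$ with no finite orbit in $\Sp^{N-1}\setminus\{\pm P\}$.
\item $N=6$ and $w_n\in\K^2_-$.
\end{enumerate}
We pass to subsequences without further mention. We denote by $\Gr_\kappa$ the Green function of $-\Delta+\Lambda$ on $\M$.

\begin{lemma}\label{lem:vanish}
There is a finite set $\mathcal B\subset\{t=0\}$ such that $w_n\to0$ uniformly outside every neighbourhood of $\mathcal B$. Under (H2) or (H3), and whenever $w_n\in\K^2_-$, one can take $\mathcal B=\{\pm P\}$.
\end{lemma}

\begin{proof}
By (F1), local maxima lie in $\{t=0\}$. A nondegenerate local maximum has a finite orbit under any compact group that leaves $w_n$ invariant. By Lemma \ref{lem:bubble}, $w_n$ is thus locally bounded in $\{t\ne0\}$. In the symmetric cases it is locally bounded in $\M\setminus\{\pm P\}$, and the global maximum is attained at $P$ or $-P$ for large $n$. By monotonicity in $|t|$, it is enough to prove locally uniform convergence to zero. Define $\delta_n$ by $\|w_n\|_\infty=c_N\delta_n^{-\sigma}$.

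Let $N=3$. By Lemma \ref{lem:harnack}, applied after a rotation, $w_n\le C\delta_n^{1/2}$ at some point of $\{|t|\le1\}$. The functions $\Gr_{\kappa_n}$ have a common positive lower bound on $\{|t|\le1\}^2$. Green's representation formula then gives
\[
\int_{\{|t|\le1\}}w_n^5\le C\delta_n^{1/2},\qquad\text{and hence}\qquad\int_{\{|t|\le1\}}w_n^6\le C .
\]
We may assume that the measures $w_n^6$ converge weakly on $\{|t|\le1\}$. By Lemma \ref{lem:bubble}, the limit has an atom of mass at least $\int V^6$ at each point near which $w_n$ is unbounded. These points form a finite set $\mathcal B$. Away from $\mathcal B$, the first bound and elliptic estimates give $w_n\to0$.

Let $N\ge4$. We may assume that the maximum is attained at $P$, and that $w_n\to w_\infty\ge0$ in $C^2_\loc(\M\setminus\{\pm P\})$. If $N=4$ or $5$, the right-hand side of \eqref{harnack} tends to zero. So $w_\infty$ vanishes somewhere, and by the strong maximum principle it vanishes identically.

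If $N=6$, then $p=3$ and $\frac14\int_1^\infty rV(r)\,dr=\frac32$. Thus \eqref{harnack} gives $\liminf_{x\to P}w_\infty\le\frac32\kappa$. Since $w_\infty$ is non-increasing in $|t|$ and in $\theta\in(0,\frac\pi2]$, this lower limit equals $\sup w_\infty$. So $w_\infty$ is bounded and extends to a smooth even solution of \eqref{cyl}. It satisfies \eqref{ham} for $t\ne0$, hence for all $t$. If it were nonzero, \eqref{low} would give $\sup w_\infty\ge\frac32\Lambda>\frac32\kappa$. Hence $w_\infty=0$.
\end{proof}

Set $m_n=\int_\M w_n^{p-1}=\Lambda_n\int_\M w_n$ and $\hat w_n=w_n/m_n$. Then $(-\Delta+\Lambda_n)\hat w_n=w_n^{p-2}\hat w_n$ is a probability density. By Lemma \ref{lem:vanish}, its mass outside any neighbourhood of $\mathcal B$ tends to zero. Consequently there are distinct points $\xi_1,\dots,\xi_k\in\mathcal B$, with $k\ge1$, such that
\begin{equation}\label{limit}
\hat w_n\to\hat w=\sum_{i=1}^ka_i\,\Gr_\kappa(\cdot,\xi_i),\qquad a_i>0 .
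\end{equation}
The convergence holds in $L^r_\loc(\M)$ for $r<\frac N{N-2}$, by the linear theory with $L^1$ data. It also holds in $C^1_\loc(\M\setminus\mathcal B)$, where $\hat w_n$ solves a linear equation with bounded coefficients.

\begin{proposition}\label{prop:where}
Under (H2) or (H3) we have $\gamma=0$. Under (H1) we have $\gamma\le\gamma_*$, with equality if $w_n\in\K^2_-$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\sl The Pohozaev identity.}
Fix $i$ and rotate so that $\xi_i=P$. Let $B_\rho$ be a small Euclidean ball centred at $P$, and put $y=x-P$. Multiplying \eqref{pb} by $y\cdot\nabla u_n+\sigma u_n$ gives
\begin{equation}\label{poh}
\kappa_n\int_{B_\rho}\frac{x_N}{|x|^4}u_n^2=\int_{\partial B_\rho}\Big(\frac\rho2|\nabla u_n|^2-\rho(\partial_\nu u_n)^2-\sigma u_n\partial_\nu u_n+\frac{\rho\kappa_nu_n^2}{2|x|^2}-\frac\rho pu_n^p\Big).
\end{equation}
Divide by $m_n^2$. The last term tends to zero, and the other boundary terms converge to the same expressions in $\hat u=|x|^{-\sigma}\hat w$. If $N\ge4$, then $\hat u\ge c|y|^{2-N}$ is not in $L^2(B_\rho)$. Fatou's lemma then forces $\kappa=0$.

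Let $N=3$. Near $P$ we have $-\Delta\hat u+\kappa|x|^{-2}\hat u=a_i\delta_P$, so
\[
\hat u=\frac{a_i}{4\pi|y|}+b_i+O(|y|),
\]
where the remainder has a bounded gradient. Since \eqref{limit} holds in $L^2_\loc$, the left-hand side of \eqref{poh}, divided by $m_n^2$, has a limit which is $O(\rho)$. The limit of the right-hand side is $\frac12a_ib_i+O(\rho)$. Hence $b_i=0$.

Evaluate $b_i$ along the ray through $P$, using $e^{-t/2}/t=(e^t-1)^{-1}+O(t)$. We obtain, for every $i$,
\begin{equation}\label{mass}
a_i\,\mu(\kappa)+\sum_{l\ne i}a_l\,\Gr_\kappa(\xi_i,\xi_l)=0,\qquad\text{where }\ \mu(\kappa)=\lim_{t\to0^+}\Big(\Gr_\kappa(e^tP,P)-\frac1{4\pi t}\Big).
\end{equation}

{\bf Step 2.} {\sl The Green function for $N=3$.}
Let $L_l$ be the Legendre polynomials and $\beta_l=\sqrt{(l+\frac12)^2+\kappa}$. For $t>0$,
\[
4\pi\Gr_\kappa(e^t\omega,P)=\sum_{l\ge0}\frac{l+\frac12}{\beta_l}\,L_l(\cos\theta)\,e^{-\beta_lt}.
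\]
For $\kappa=0$ the sum equals $(2\cosh t-2\cos\theta)^{-1/2}$. Subtract this case and let $t\to0$. The terms of the difference are $O(l^{-2})$, uniformly in $t$. With $d_l=1-(l+\frac12)/\beta_l$, we find
\[
4\pi\mu(\kappa)=-\sum_{l\ge0}d_l,\qquad 4\pi\Gr_\kappa(-P,P)=\frac12-\sum_{l\ge0}(-1)^ld_l .
\]
In particular $\mu(\kappa)<0$ for $\kappa>0$, and
\[
D(\kappa):=\mu(\kappa)+\Gr_\kappa(-P,P)=\frac1{2\pi}\Big(\frac14-\sum_{l\text{ even}}d_l\Big).
\]
The function $D$ is strictly decreasing, and by \eqref{gstar} it vanishes at $\kappa=-\gamma_*$.

We also have $\Gr_\kappa(\omega,P)\ge\Gr_\kappa(-P,P)$ for $\omega\in\Sp^2\setminus\{P\}$. To see this, compare $\Gr_\kappa(\cdot,P)$ with its image under the reflection that exchanges $\omega$ and $-P$. The pole $P$ lies on the same side of the mirror as $\omega$, so the maximum principle applies.

{\bf Step 3.} {\sl Conclusion.}
If $k=1$, then \eqref{mass} gives $\mu(\kappa)=0$, so $\kappa=0$. In that case $\hat w$ is a multiple of $(\cosh t-\xi_1\cdot\omega)^{-1/2}$ with $|\xi_1|=1$. This contradicts Lemma \ref{lem:centre}, applied with $t_0=1$.

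So $k\ge2$. Taking in \eqref{mass} an index for which $a_i$ is smallest, we get $D(\kappa)\le0$, that is, $\gamma\le\gamma_*$. If $w_n\in\K^2_-$, the points are $\pm P$ and $a_1=a_2$, so $D(\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical} (iii)]
By Proposition \ref{prop:gamma}, the sequence $\gamma^n$ is bounded. If $\|w_n\|_\infty$ were bounded along a subsequence, Proposition \ref{prop:zero} and Lemma \ref{lem:compact} would give a subsequence converging in $X$. Hence $\|w_n\|_\infty\to\infty$, and Proposition \ref{prop:where} shows that $\gamma_*$ is the only limit point of $\gamma^n$. Such sequences exist by (ii). The last claim follows by connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
If $\bar\gamma>\gamma_*$, Proposition \ref{prop:where} bounds $\|w\|_\infty$ for all normalized solutions with $\gamma\in[\bar\gamma,0)$. Lemma \ref{lem:compact} then gives \eqref{twosided}. If $\bar\gamma<\gamma_*$, the estimate fails along $\C_2^-$. This proves (i).

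By (i) and Proposition \ref{prop:zero}, there is no sequence of non-radial normalized solutions with $\gamma^n\to0^-$. Since every solution can be normalized, (ii) follows.
\end{proof}

\section{The other branches in dimension five}\label{se:6}

It remains to prove that $\C_j$ is global when $s=0$, $N=5$ and $j\ge3$. Let $K$ be the cone of example (d), so that (H2) holds. Solutions in $K$ may blow up at $\pm P$ as $\gamma\to0$. We show that such solutions cannot absorb the odd index of Lemma \ref{lem:parity}.

\begin{lemma}\label{lem:five}
If $\bar\gamma<0$ is close enough to $0$, every non-radial solution $w\in K$ with parameter $\bar\gamma$ satisfies $(p-1)w^{p-2}\sin^2\theta\le10$ on $\M$.
\end{lemma}

\begin{proof}
Write $x=(x',x_5)$, so that $w^{p-2}\sin^2\theta=|x'|^2u^{p-2}$. Suppose that the bound fails for $w_n$ at $x_n$, with $\gamma^n\to0^-$. By Proposition \ref{prop:zero} and Lemma \ref{lem:vanish}, we may assume that $x_n\to P$. Put $r_n=|x_n-P|>0$ and $v_n(y)=r_n^\sigma u_n(P+r_ny)$.

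The only possible nondegenerate local maxima of $w_n$ are $\pm P$. By Lemma \ref{lem:bubble}, $v_n$ is therefore locally bounded in $\R^5\setminus\{0\}$. It subconverges to a positive solution $v$ of $-\Delta v=v^{p-1}$ in $\R^5\setminus\{0\}$, with $(p-1)|y'|^2v^{p-2}\ge10$ at some point. By (F3) and the invariance of $v$ under the rotations in (d), $v$ is radial about a point $y_0$ with $y_0'=0$.

As a function of $\log|y-y_0|$, $\varphi=|y-y_0|^\sigma v$ is a positive solution of $\varphi''=\sigma^2\varphi-\varphi^{p-1}$ on $\R$. The first integral of this equation shows that $\varphi^{p-2}\le p\sigma^2/2=\frac{15}4$. Since $p-1=\frac73$, we get $(p-1)|y'|^2v^{p-2}\le\frac{35}4<10$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:global}]
Fix $\bar\gamma\in(\gamma_2,0)$ as in Lemma \ref{lem:five}, and suppose that $\gamma$ is bounded below on $\C(K)$. By Proposition \ref{prop:where} and Lemma \ref{lem:compact}, the set $\C'$ of Lemma \ref{lem:parity} is compact. Let $\mathcal O$ be given by that lemma, and set
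\[
\mathcal U=\Big\{w\in\mathcal O_{\bar\gamma}:\ \sup_\M\,(p-1)w_+^{p-2}\sin^2\theta<15\Big\}.
\]
This set is open in $K$ and contains all the fixed points of $T=T_{\bar\gamma}$ in $\mathcal O_{\bar\gamma}$.

Let $w\in\overline{\mathcal U}$ and $\tau\in[0,1]$ satisfy $w=\tau T(w)+(1-\tau)QT(w)$. Then $z=Zw$ solves
\[
-\Delta z+\Lambda z=\tau(p-1)w_+^{p-2}z,
\]
and it vanishes on $\{ZY=0\}$. On each three-dimensional sphere $\{t=\text{const},\ \theta=\text{const}\}$, $ZY$ is a spherical harmonic of degree $j$. Its nodal domains in $\Sp^3$ have first Dirichlet eigenvalue $j(j+2)\ge15$. Hence
\[
\int_\M\big(|\nabla z|^2+\Lambda z^2\big)\le15\int_\M\frac{z^2}{\sin^2\theta}\le\int_\M|\nabla z|^2,
\]
and $z=0$. So $w\in K_0$, which gives $QT(w)=T(w)$ and $w=T(w)$. In particular $w\in\mathcal U$.

The homotopy is therefore admissible, and
\[
\ind_K(T,\mathcal U)=\ind_K(QT,\mathcal U)=\ind_{K_0}(T,\mathcal U\cap K_0).
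\]
By excision and Lemma \ref{lem:parity}, the first index is odd and the last one is even. This contradiction shows that $\C(K)$, and hence $\C_j$, is global.
\end{proof}

\appendix
\section{A Harnack type inequality}

\begin{lemma}\label{lem:harnack}
Let $s=0$, and let $w_n$ be normalized solutions with $\kappa_n>0$ bounded and $\|w_n\|_\infty=w_n(P)=c_N\delta_n^{-\sigma}\to\infty$. For every $\eta>0$ there is $\rho_0>0$ such that, for each $\rho\in(0,\rho_0)$ and all large $n$,
\begin{equation}\label{harnack}
\min_{|x-P|=\rho}u_n\le(1+\eta)\Big(c_N\delta_n^\sigma\rho^{2-N}+\frac{\kappa_n\delta_n^{2-\sigma}}{N-2}\int_1^{\rho/\delta_n}rV(r)\,dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $v(y)=\delta_n^\sigma u_n(P+\delta_ny)$ and $r_n=\rho/\delta_n$, dropping the index $n$ from $v$. By (F3), $v\to V$ in $C^2_\loc$. In $\{|y|\le r_n\}$ we have
\[
-\Delta v+Hv=v^{p-1},\qquad 0<H(y)\le\bar H:=\kappa_n\delta_n^2(1-\rho)^{-2}.
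\]
Fix a small $\e>0$. For $\lambda\in[1-\e,1+\e]$ and $|y|\ge\lambda$, let
\[
v^\lambda(y)=\Big(\frac\lambda{|y|}\Big)^{N-2}v\Big(\frac{\lambda^2y}{|y|^2}\Big).
\]
Then $-\Delta v^\lambda\le(v^\lambda)^{p-1}$. Since $V^\lambda=c_N(\lambda^2+|y|^2/\lambda^2)^{-\sigma}$, for large $n$ we have $v^\lambda\le bV$, where $b=1+C\e$.

Let $g_\lambda$ be the radial solution of $\Delta g=\bar H(bV+g)$ with $g(\lambda)=g'(\lambda)=0$. It is nonnegative and increasing, and it tends to zero in $C^1_\loc$ as $n\to\infty$. Integrating the equation gives
\[
g_\lambda(r_n)\le\frac{b\bar H}{N-2}\int_\lambda^{r_n}rV(r)\,dr+\frac{\bar Hr_n^2}{2(N-2)}\,g_\lambda(r_n),\qquad\text{with }\bar Hr_n^2\le C\rho^2 .
\]
The function $z_\lambda=v-v^\lambda-g_\lambda$ vanishes on $\{|y|=\lambda\}$ and satisfies
\begin{equation}\label{super}
-\Delta z_\lambda+Hz_\lambda\ge v^{p-1}-(v^\lambda)^{p-1}\qquad\text{in }\{\lambda<|y|<r_n\}.
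\end{equation}
Suppose that \eqref{harnack} fails along a subsequence. If $\e$ and $\rho_0$ are small in terms of $\eta$, the bounds on $v^\lambda$ and $g_\lambda$ show that $z_\lambda>0$ on $\{|y|=r_n\}$ for every $\lambda\in[1-\e,1+\e]$.

Take first $\lambda=1-\e$. The function $V-V^\lambda$ is positive for $|y|>\lambda$, and its radial derivative is positive on $\{|y|=\lambda\}$. So for any fixed $R$ and large $n$, $z_\lambda>0$ in $\{\lambda<|y|\le R\}$. Where $z_\lambda<0$, convexity bounds the right-hand side of \eqref{super} from below by $(p-1)(bV)^{p-2}z_\lambda\ge C|y|^{-4}z_\lambda$. Test \eqref{super} with the negative part $z_\lambda^-$, which is supported in $\{R<|y|<r_n\}$. Hardy's inequality gives
\[
\int|\nabla z_\lambda^-|^2\le CR^{-2}\int|\nabla z_\lambda^-|^2 .
\]
Choosing $R$ large, we conclude that $z_{1-\e}\ge0$.

Whenever $z_\lambda\ge0$, the right-hand side of \eqref{super} is nonnegative. The strong maximum principle and Hopf's lemma then give $z_\lambda>0$ for $|y|>\lambda$, and $\partial_rz_\lambda>0$ on $\{|y|=\lambda\}$. The set of $\lambda\in[1-\e,1+\e]$ with $z_\lambda\ge0$ is thus open and closed, so it contains $1+\e$. Letting $n\to\infty$, we obtain $V\ge V^{1+\e}$ for $|y|>1+\e$, which is false.
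\end{proof}

\begin{thebibliography}{BCG}

\bibitem[Am]{Am} {\sc H. Amann}, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. {\bf 18} (1976), 620--709.

\bibitem[BCG]{BCG} {\sc D. Bonheure, J.-B. Casteras, F. Gladiali}, Bifurcation analysis of the Hardy-Sobolev equation, arXiv:2009.04195.

\bibitem[CGS]{CGS} {\sc L. Caffarelli, B. Gidas, J. Spruck}, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem[CW]{CW} {\sc F. Catrina, Z.-Q. Wang}, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, Comm. Pure Appl. Math. {\bf 54} (2001), 229--258.

\bibitem[CL]{CL} {\sc C.-C. Chen, C.-S. Lin}, Estimates of the conformal scalar curvature equation via the method of moving planes, Comm. Pure Appl. Math. {\bf 50} (1997), 971--1017.

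\bibitem[D]{D} {\sc E.N. Dancer}, On the indices of fixed points of mappings in cones and applications, J. Math. Anal. Appl. {\bf 91} (1983), 131--151.

\bibitem[DGG]{DGG} {\sc E.N. Dancer, F. Gladiali, M. Grossi}, On the Hardy-Sobolev equation, Proc. Roy. Soc. Edinburgh Sect. A {\bf 147} (2017), 299--336.

\bibitem[DEL]{DEL} {\sc J. Dolbeault, M.J. Esteban, M. Loss}, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, Invent. Math. {\bf 206} (2016), 397--440.

\bibitem[Dr]{Dr} {\sc O. Druet}, From one bubble to several bubbles: the low-dimensional case, J. Differential Geom. {\bf 63} (2003), 399--473.

\bibitem[FS]{FS} {\sc V. Felli, M. Schneider}, Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type, J. Differential Equations {\bf 191} (2003), 121--142.

\bibitem[GS]{GS} {\sc B. Gidas, J. Spruck}, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

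\bibitem[HW]{HW} {\sc E. Hebey, J. Wei}, Schr\"odinger-Poisson systems in the 3-sphere, Calc. Var. Partial Differential Equations {\bf 47} (2013), 25--54.

\bibitem[JLX]{JLX} {\sc Q. Jin, Y.Y. Li, H. Xu}, Symmetry and asymmetry: the method of moving spheres, Adv. Differential Equations {\bf 13} (2008), 601--640.

\bibitem[Le]{Le} {\sc P. Le}, Nonradial entire solutions of the critical H\'enon equation for every $\alpha>2$, arXiv:2611.02420.

\bibitem[LZ]{LZ} {\sc Y.Y. Li, L. Zhang}, A Harnack type inequality for the Yamabe equation in low dimensions, Calc. Var. Partial Differential Equations {\bf 20} (2004), 133--151.

\bibitem[LZh]{LZhu} {\sc Y.Y. Li, M. Zhu}, Yamabe type equations on three dimensional Riemannian manifolds, Commun. Contemp. Math. {\bf 1} (1999), 1--50.

\bibitem[MW]{MW} {\sc M. Musso, J. Wei}, Nonradial solutions to critical elliptic equations of Caffarelli-Kohn-Nirenberg type, Int. Math. Res. Not. {\bf 2012} (2012), 4120--4162.

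\bibitem[Ra]{Ra} {\sc P.H. Rabinowitz}, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. {\bf 7} (1971), 487--513.

\bibitem[Te]{T} {\sc S. Terracini}, On positive entire solutions to a class of equations with a singular coefficient and critical exponent, Adv. Differential Equations {\bf 1} (1996), 241--264.

\end{thebibliography}
\end{document}
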